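# Multi-Step Comparisons of Nested Models with Any Number of Added Predictors: Validity of the Unmodified Diebold–Mariano Test

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the one-sided Diebold–Mariano test with standard normal critical values is asymptotically valid for nested linear models estimated on expanding windows, at the 5% level and at every smaller level. The null hypothesis is that the estimated larger model forecasts no better than the estimated benchmark. The result holds for any number of added predictors, any fixed horizon, any sample split and conditional heteroskedasticity of unknown form. In this generality the limiting distribution is non-normal and depends on parameters that cannot be estimated consistently. We prove that its upper tail nevertheless lies below the normal tail, and that no smaller critical value works for all designs. The test needs no bootstrap or tuning parameter, detects alternatives at the parametric rate, and yields a lower confidence bound for the out-of-sample gain.

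## 1. Introduction

A forecaster who considers adding predictors to a benchmark wants to know whether they will improve the forecasts once their coefficients have been estimated. The usual tool is the t-ratio of Diebold and Mariano (1995), henceforth DM. Its normal limit, extended to estimated models by West (1996), fails when the models are nested, because the loss differential and its variance vanish together. This paper shows that the normal critical value remains valid even though the normal limit does not.

Research on this degeneracy has taken three routes. The first derives nonstandard limits under the population null that the extra coefficients are zero (Clark and McCracken 2001, 2005; Hansen and Timmermann 2015). Clark and West (2007) use simulated quantiles of these limits to argue that an encompassing statistic is approximately normal.

The second route alters the statistic. Pitarakis (2020) averages the two losses over different segments, Pincheira, Hardy and Muñoz (2021) inject noise, and Pitarakis (2023) uses a split-sample mean in a multi-step encompassing test. The last test has a normal limit under very weak conditions on the predictors. With stationary predictors, however, it detects coefficients of order $T^{-1/4}$ rather than $T^{-1/2}$.

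The third route puts estimation error into the null, as the forecaster's question requires. Giacomini and White (2006) do so for estimation windows of bounded length. Zhu and Timmermann (2020) show that the martingale property behind their conditional test typically fails with estimated parameters. The closest work to ours is Clark and McCracken (2015), who formulate equal finite-sample accuracy for expanding windows, derive the limit of the DM statistic, and propose a bootstrap. Simulations there and in Clark and McCracken (2013) suggest that normal critical values are somewhat conservative for this null, and applied studies rely on that evidence (for example, Clark and Ravazzolo 2015).

We prove this conservativeness for levels up to 5%. The main difficulty arises when several predictors are combined with multi-step or heteroskedastic errors. The limit then mixes noncentral Brownian functionals with unequal weights, and the null restricts only one quadratic form in their noncentralities. Our bound holds for all weights and noncentralities and does not depend on the dimension.

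Section 2 describes the forecasts and the hypothesis. Section 3 gives the assumptions and the limiting distribution. Section 4 states the main inequality, Section 5 derives its consequences for size and power, and Section 6 concludes. Proofs are in the Appendix.

## 2. Forecasting Environment and Hypotheses

Fix a horizon $h\ge1$ and let
$$
y_{t+h}=\delta^\top x_{1t}+\gamma_T^\top x_{2t}+u_{t+h},\qquad x_t=(x_{1t}^\top,x_{2t}^\top)^\top, \tag{1}
$$
where $x_{2t}$ holds $k\ge1$ added predictors. Model 1 uses $x_{1t}$, which may contain an intercept, and model 2 uses $x_t$. The distribution of the data may change with $T$.

Fix $\pi_0\in(0,1)$. At each of the $n$ origins $t=\lfloor\pi_0T\rfloor,\dots,T-h$, both models are fitted by least squares to the pairs $(y_{s+h},x_s)$ with $s\le t-h$. Let $\hat e_{1t}$ and $\hat e_{2t}$ be their errors in forecasting $y_{t+h}$. Write $\bar d$ and $\hat v_j$ for the sample mean and autocovariances of $d_t=\hat e_{1t}^2-\hat e_{2t}^2$. The statistic is
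$$
\mathrm{DM}=\frac{\sqrt n\,\bar d}{\hat\omega},\qquad \hat\omega^2=\Big|\hat v_0+2\sum_{j=1}^{h-1}\hat v_j\Big|. \tag{2}
$$
The hypotheses are
$$
H_0:\ \Delta_T\le0\quad\text{against}\quad H_1:\ \Delta_T>0,\qquad \Delta_T=E[\bar d]. \tag{3}
$$
The test rejects when $\sqrt n\,\bar d>z_\alpha\hat\omega$, where $\bar\Phi(z_\alpha)=\alpha$ and $\bar\Phi$ is the standard normal upper tail.

REMARK 1: The encompassing null is $\gamma_T=0$. The null in (3) also allows nonzero coefficients that are too small to repay the cost of estimating them. Rejecting it is therefore evidence that the larger model is worth using.

## 3. Assumptions and Limiting Distribution

Let $D_T$ be a deterministic, nonsingular, diagonal matrix. Define
$$
\tilde x_t=D_Tx_t,\quad \xi_t=\tilde x_tu_{t+h},\quad Q_t=\sum_{s\le t-h}\tilde x_s\tilde x_s^\top,\quad N_t=\sum_{s\le t-h}\xi_s,\quad b_T=D_T^{-1}(0^\top,\gamma_T^\top)^\top .
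$$

**Assumption A1.** $\sup_{r\in[0,1]}\|Q_{\lfloor rT\rfloor}-rQ\|\to_p0$ for a nonrandom positive definite $Q$.

**Assumption A2.** (i) $(x_t,u_t)$ is adapted to a filtration $\mathcal F_t$, $E[\xi_t\mid\mathcal F_t]=0$, and $E\|\xi_t\|^2\le C/T$. (ii) For $0\le j<h$, $\sum_{s\le rT}\xi_s\xi_{s-j}^\top\to_p r\Gamma_j$ uniformly in $r$, with $\Gamma_j$ nonrandom. (iii) $N_{\lfloor rT\rfloor}\Rightarrow N(r)$, a Brownian motion with positive definite variance $\Omega=\Gamma_0+\sum_{j=1}^{h-1}(\Gamma_j+\Gamma_j^\top)$.

**Assumption A3.** The negative parts of $n\bar d$ are uniformly integrable.

With $D_T=T^{-1/2}I$, A1 and A2 are the usual conditions for stationary predictors. Other normalizations leave room for mildly integrated predictors, but not for unit or local-to-unit roots. No relation between $\Omega$ and $Q$ is imposed. A3 is used only to link $\Delta_T$ to the mean of the limit.

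Put $p=1-\pi_0$, $L=-\log\pi_0$ and $J=Q^{-1}-\operatorname{diag}(Q_{11}^{-1},0)$. The matrix $J$ is positive semidefinite of rank $k$, so
$$
\Omega^{1/2}J\Omega^{1/2}=\sum_{j=1}^ka_jo_jo_j^\top
$$
with $a_j>0$ and orthonormal $o_j$. For independent standard Brownian motions $W_j$ and real numbers $\mu_j$, let $Y_j(r)=W_j(r)+\mu_jr$ and
$$
S=\frac12\sum_{j=1}^ka_j\Big\{Y_j(1)^2-\frac{Y_j(\pi_0)^2}{\pi_0}-p\mu_j^2\Big\},\qquad
V=\sum_{j=1}^ka_j^2\int_{\pi_0}^1\frac{Y_j(r)^2}{r^2}\,dr. \tag{4}
$$
Then $ES=0$, and $V>0$ almost surely.

**Proposition 1.** *Suppose A1 and A2 hold and $b_T\to b$. With $\mu_j=o_j^\top\Omega^{-1/2}Qb$,*
$$
(n\bar d,\ n\hat\omega^2)\Rightarrow(2S+\Delta_\infty,\ 4V),\qquad \Delta_\infty=\sum_{j=1}^ka_j(p\mu_j^2-L). \tag{5}
$$

This is essentially the limit of Clark and McCracken (2015), with the numerator simplified as in Hansen and Timmermann (2015). We include a proof for completeness.

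The limiting form of the null is $\Delta_\infty\le0$. When the $a_j$ differ, the law on the boundary $\Delta_\infty=0$ depends on the direction of $(\mu_1,\dots,\mu_k)$, which cannot be estimated consistently.

## 4. A Gaussian Bound for the Limiting Distribution

The next proposition is our main result.

**Proposition 2.** *For every $k\ge1$, $\pi_0\in(0,1)$, $a_1,\dots,a_k>0$ and $\mu_1,\dots,\mu_k\in\mathbb R$,*
$$
P\big(S>z\sqrt V\big)\le\bar\Phi(z)\qquad\text{for all }z\ge1.64. \tag{6}
$$
*For each such $z$ and each $\pi_0$, the supremum of the left side over all $(k,a,\mu)$ with $\Delta_\infty=0$ equals $\bar\Phi(z)$.*

The proof uses Stein's (1972) equation to write the gap in (6) as a sum of $k$ terms, one for each coordinate, so that the weights never have to be compared. Each term is then examined through the variables $\rho S-\rho^2V/2$, $\rho>0$. These are not Gaussian mixtures, but on the positive half-line their densities coincide with Gaussian mixtures. This reduces the required signs to those of the first three Hermite polynomials.

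REMARK 2: The lower tail obeys no such bound. Take $k=a_1=1$ and $\varepsilon=p\mu_1^2\sqrt{\pi_0}/(4z)$. For large $z$, the event $\sup_{r\le1}|Y_1(r)|\le\varepsilon$ implies $S\le-z\sqrt V$. By the Cameron–Martin formula and the Brownian small-ball estimate, this event has probability at least $\exp(-\mu_1^2/2-2/\varepsilon^2)$. If $p^2\mu_1^4\pi_0>64$, that exceeds $\bar\Phi(z)$ for all large $z$.

## 5. Size and Local Power

**Proposition 3.** *Suppose A1–A3 hold and $0<\alpha\le0.05$.*

*(i) Along any sequence with $\Delta_T\le0$, $\ \limsup_TP(\sqrt n\,\bar d>z_\alpha\hat\omega)\le\alpha$.*

*(ii) Along any sequence with $b_T$ bounded, $\ \liminf_TP(\Delta_T\ge\bar d-z_\alpha\hat\omega/\sqrt n)\ge1-\alpha$.*

*(iii) If $\|b_T\|\to\infty$, the test rejects with probability tending to one.*

Part (i) assumes no rate for $\gamma_T$. Part (ii) says that the textbook lower confidence bound for the gain is valid throughout the region where the variance degenerates.

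By part (iii), with stationary predictors the test is consistent once $\sqrt T\|\gamma_T\|\to\infty$. For mildly integrated predictors normalized by $T^{-(1+\varsigma)/2}$, the detection rate is $T^{-(1+\varsigma)/2}$. The corresponding rates in Pitarakis (2023) are $T^{-1/4}$ and $T^{-1/4-\varsigma/2}$.

REMARK 3: Since (6) holds at all small levels, Bonferroni corrections are valid as well. A table with a fixed number $M\ge2$ of nested comparisons, across models, horizons or countries, can be tested at familywise level 10% by using $z_{0.1/M}$ throughout.

## 6. Concluding Remarks

At levels of 5% and below, variance degeneracy does not invalidate the DM test of whether a larger linear model forecasts better than its benchmark. Proposition 2 concerns only the limit, so it also applies to any other variance estimator or loss that leads to (5).

The restriction $z\ge1.64$ is used once, in Lemma 4. We expect (6) to hold for smaller positive $z$ but have not proved this, so the 10% level for a single comparison is not covered. Rolling windows and local-to-unit-root predictors are also outside our results.

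## Appendix

PROOF OF PROPOSITION 1. With probability tending to one, all inverses below exist. Put
$$
g_t=\{Q_t^{-1}-\operatorname{diag}(Q_{11,t}^{-1},0)\}(N_t+Q_tb_T),\qquad m_t=Q_t^{-1}N_t .
$$
Then $\hat e_{2t}=u_{t+h}-\tilde x_t^\top m_t$ and $\hat e_{1t}=\hat e_{2t}+\tilde x_t^\top g_t$, so
$$
d_t=2g_t^\top\xi_t+g_t^\top\tilde x_t\tilde x_t^\top(g_t-2m_t). \tag{7}
$$
On $[\pi_0,1]$, and jointly with $N_t$, these processes converge weakly to the continuous limits $g(r)=J\tilde Y(r)/r$ and $m(r)=Q^{-1}N(r)/r$, where $\tilde Y(r)=N(r)+rQb$.

Let $g_t^*$ be $g_t$ frozen at the left endpoints of a grid of mesh $T/M$. The variables $(g_t-g_t^*)^\top\xi_t1\{\|g_t-g_t^*\|\le\varepsilon\}$ have mean zero and are uncorrelated at lags of $h$ or more. Their sum therefore has variance at most $2hC\varepsilon^2$. All the indicators equal one with probability tending to one as $T\to\infty$ and then $M\to\infty$. Hence $\sum g_t^\top\xi_t\Rightarrow\int g^\top dN$.

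The same step approximation handles the quadratic sums, jointly, because $\sum\|\tilde x_t\|^2$ and $\sum\|\xi_t\|^2$ are $O_p(1)$. A1 gives $\max_t\|\tilde x_t\|\to_p0$, so the last term of (7) has sum of squares $o_p(1)$. Demeaning is negligible because $n\bar d=O_p(1)$. Using $JQJ=J$, we obtain
$$
n\bar d\Rightarrow2\int_{\pi_0}^1g^\top d\tilde Y-\int_{\pi_0}^1\frac{g^\top\tilde Y}{r}\,dr,\qquad n\hat\omega^2\Rightarrow4\int_{\pi_0}^1g^\top\Omega g\,dr .
$$
By Itô's formula, the first limit is $[\tilde Y^\top J\tilde Y/r]_{\pi_0}^1-L\operatorname{tr}(J\Omega)$. Setting $Y_j=o_j^\top\Omega^{-1/2}\tilde Y$ gives (5). ∎

PROOF OF PROPOSITION 2. The *transform* of a measure in $(x,v)$ means its integral of $e^{\theta x-\eta v}$. Write
$$
\lambda=\eta-\theta^2/2.
$$
Multiplying the transform of a density by $\theta$, $\eta$ or $\lambda$ corresponds to applying $-\partial_x$, $\partial_v$ or $\partial_v-\frac12\partial_x^2$, respectively.

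**Step 1: the transform of $(S,V)$.** Put $\beta=(1/4+2\eta)^{1/2}$ and $\eta_i=1/8+i^2\pi^2/(2L^2)$, and define
$$
c(\eta)=\tfrac12+\beta\coth\beta L,\qquad \Pi(\eta)=\prod_{i\ge1}(1+\eta/\eta_i)^{-1},
$$
$$
G=\frac1{c+2\lambda},\qquad H=\frac Gp,\qquad \psi=(\theta-2\lambda)G-p\theta .
$$

**Lemma 1.** *If $k=a_1=1$, $\mu_1=\mu$ and $\operatorname{Re}\eta\ge(\operatorname{Re}\theta)^2/2$, then $Ee^{\theta S-\eta V}=H^{1/2}\Pi^{1/2}e^{\mu^2\psi/2}$.*

*Proof.* By analytic continuation it suffices to take real arguments. When $\mu=0$, the process $U_u=Y_1(\pi_0e^u)/\sqrt{\pi_0e^u}$ is a stationary Ornstein–Uhlenbeck process with drift $-U/2$, and $V=\int_0^LU_u^2du$. Let $c_1=\beta/\sinh\beta L$. Girsanov's theorem and Mehler's formula give
$$
E[e^{-\eta V};U_0\in dx,U_L\in dy]=\frac{e^{L/4}\sqrt{c_1}}{2\pi}\exp\Big\{-\frac c2(x^2+y^2)+c_1xy\Big\}dx\,dy .
$$
The drift $\mu$ multiplies this by $e^{\mu y-\mu^2/2}$, and $S=(y^2-x^2-p\mu^2)/2$. Since $c^2-c_1^2=c+2\eta$, the resulting Gaussian integral has determinant $c+2\lambda$. It equals
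$$
e^{L/4}(c_1G)^{1/2}\exp\big[\tfrac12\mu^2\{(c+\theta)G-1-p\theta\}\big].
$$
Finally, $cG-1=-2\lambda G$, and the product formula for $\sinh$ gives $c_1=e^{-L/2}\Pi/p$. ∎

The partial fraction expansion of $\coth$ yields
$$
c=\frac1p+\eta\bar c,\qquad \bar c=\sum_{i\ge1}\frac{\alpha_i}{\eta+\eta_i},\qquad \alpha_i=\frac{i^2\pi^2}{L^3\eta_i}>0. \tag{8}
$$
Moreover,
$$
\kappa:=\bar c(0)=c'(0)=\frac{2(1+\pi_0)}p-\frac{4\pi_0L}{p^2}\le2p, \tag{9}
$$
where the inequality is equivalent to $L\ge p+p^2/2$.

Let $\mathcal M$ be the class of functions $\int e^{-\lambda\tau-\eta\sigma}M(d\tau,d\sigma)$, where $M$ is a finite positive measure on $[0,\infty)^2$ with all moments finite. These are the transforms of mixtures of the laws of $(\sqrt\tau Z,\tau+\sigma)$, with $Z$ standard normal. The class is closed under sums, products and the rescaling $(\theta,\eta)\mapsto(a\theta,a^2\eta)$. By (8) and the definition of $\Pi$, it contains
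$$
\bar c,\quad c',\quad(\kappa-\bar c)/\eta,\quad(\bar c-c')/\eta,\quad\Pi^{1/2},\quad-\Pi'/\Pi. \tag{10}
$$
Since $\eta\bar c$ is the Laplace exponent of a subordinator, $\mathcal M$ also contains, for every $\nu>0$,
$$
H^\nu=\int_0^\infty\frac{u^{\nu-1}}{\Gamma(\nu)}\,e^{-u/H}du,\qquad e^{-u/H}=e^{-u}e^{-2pu\lambda}e^{-pu\eta\bar c}. \tag{11}
$$

**Step 2: Stein's identity.** Fix $\varepsilon>0$. Add to $(S,V)$ the independent pair $(\sqrt\varepsilon Z,\ \varepsilon+\varepsilon Z')$, where $Z'$ is Gamma$(6,1)$ and independent of $Z$. It suffices to prove (6) for the sum $(S_\varepsilon,V_\varepsilon)$, since Fatou's lemma then lets $\varepsilon\to0$. The transform of the sum is
$$
\Psi=e^{-\varepsilon\lambda}(1+\varepsilon\eta)^{-6}\prod_{j=1}^k\big(H^{1/2}\Pi^{1/2}e^{\mu_j^2\psi/2}\big)(a_j\theta,a_j^2\eta).
$$
Its density $f_1$ vanishes for $v\le\varepsilon$ and has continuous, rapidly decreasing derivatives up to order four. This justifies the integrations by parts below.

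Let $\varphi$ be the bounded solution of Stein's equation
$$
\varphi'(u)-u\varphi(u)=\bar\Phi(z)-1\{u>z\}, \tag{12}
$$
and set $K(x,v)=v^{-1/2}\varphi(x/\sqrt v)$.

Consider finite sums $F$ of terms of the following form: a polynomial in $(\theta,\eta)$ of degree at most four, times the transform of a finite measure on $\mathbb R\times[0,\infty)$ with all moments. Let $f_F$ be the function whose transform is $F\Psi$, and put
$$
[F]=\iint Kf_F\,dx\,dv .
$$
Write $F\succeq0$ if $[X\cdot F(a\theta,a^2\eta)]\ge0$ for all $X\in\mathcal M$ and $a>0$. This order is preserved by addition and by multiplication by members of $\mathcal M$.

Let $\mathsf D=\partial_\theta+\theta\partial_\eta$. Then $\mathsf D\Psi$ is the transform of $xf_1+v\partial_xf_1$. Integrating by parts and using (12) gives
$$
\bar\Phi(z)-P\big(S_\varepsilon>z\sqrt{V_\varepsilon}\big)=[-\mathsf D\Psi/\Psi]. \tag{13}
$$
Because $\mathsf D\lambda=0$ and $\mathsf DG=-\theta c'G^2$,
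$$
-\frac{\mathsf D\Psi}\Psi=\frac{6\varepsilon\theta}{1+\varepsilon\eta}+\frac12\sum_{j=1}^ka_j\Big\{\theta\Big(c'G-\frac{\Pi'}\Pi\Big)+\mu_j^2B\Big\}(a_j\theta,a_j^2\eta),
$$
where, using $p-G=p(2\lambda+\eta\bar c)G$,
$$
B=-\mathsf D\psi=2p\lambda G+p\eta\bar cG+(\theta^2-2\lambda\theta)c'G^2. \tag{14}
$$
Thus (6) follows once we show that $\theta\succeq0$ and $B\succeq0$. Both come from the next lemma, which is proved in Step 4.

**Lemma 2.** *Let $z\ge1.64$.*

*(a) $\lambda F\succeq0$ whenever $F$ is the transform of a positive measure on $\mathbb R\times[0,\infty)$ with all moments finite.*

*(b) $\theta^i\eta^j\succeq0$ and $\lambda\theta^i\eta^j\succeq0$ for all nonnegative integers with $i+j\le2$.*

**Step 3: proof that $B\succeq0$.** Lemma 2(b), (9) and (10) give
$$
2p\lambda\succeq\kappa\lambda\succeq c'\lambda,\qquad \eta\bar c\succeq\eta c',\qquad 2\lambda\eta\succeq\kappa\lambda\eta\succeq\bar c\lambda\eta,\qquad \eta\succeq\lambda. \tag{15}
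$$
Hence $B\succeq c'B_1$, where
$$
B_1=\lambda G+p\eta G+\theta^2G^2-2\lambda\theta G^2 .
$$
Multiplying the positive measure with transform $G$ by $(1-x/2)^2$ gives a positive measure with transform
$$
(1-\tfrac12\partial_\theta)^2G=G-2\theta G^2+\tfrac12G^2+2\theta^2G^3 .
$$
Subtract $\lambda$ times this expression from $B_1$. By Lemma 2(a) and $1-2\lambda G=cG$,
$$
B_1\succeq p\eta G-\tfrac12\lambda G^2+\theta^2cG^3. \tag{16}
$$
By (8), (15) and $\theta^2=2\eta-2\lambda$,
$$
\theta^2c=\theta^2/p+2\eta^2\bar c-2\lambda\eta\bar c\succeq-4\lambda\eta .
$$
We also have
$$
\eta(1-H)=p(2\lambda\eta+\eta^2\bar c)H\succeq2p\lambda\eta H. \tag{17}
$$
Inserting these two bounds, $\eta\succeq\lambda$ and $G=pH$ into (16) gives
$$
B_1\succeq p^2\eta\{H-\tfrac12H^2-2H^2(1-H)\}.
$$
The expression in braces equals
$$
(1-H)\{H-\tfrac32H^2+\tfrac12(H^3+H^4+H^5)\}+\tfrac12H^6 .
$$
By the equality in (17) and Lemma 2(b), it is now enough to show that
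$$
H^2-\tfrac32H^3+\tfrac12(H^4+H^5+H^6)\in\mathcal M .
$$
By (11), this function is $\int_0^\infty u\,q(u)e^{-u/H}du$, where
$$
q(u)=1-\frac{3u}4+\frac{u^2}{12}+\frac{u^3}{48}+\frac{u^4}{240}.
$$
We have $q(2)=1/15$, $q'(2)=-1/30$ and $q''\ge1/6$ on $[0,\infty)$. Hence $q\ge1/15-1/300>0$ there, and $B\succeq0$.

**Step 4: proof of Lemma 2.** Fix $X\in\mathcal M$ and $\rho>0$. Let $\nu_\rho$ be the density of the image of the positive measure $f_X\,dx\,dv$ under $(x,v)\mapsto\rho x-\rho^2v/2$. The integral $\int e^{wy}\nu_\rho(y)dy$ is $X\Psi$ evaluated at
$$
\theta=w\rho,\qquad\eta=w\rho^2/2,\qquad\lambda=w(1-w)\rho^2/2. \tag{18}
$$
Write $\phi_s$ for the $N(0,s)$ density. The contour argument in the next proof is in the spirit of Rogers (1983).

**Lemma 3.** *There is a finite positive measure $M_\rho$ on $(0,\infty)$ such that $\nu_\rho(y)=e^{-y/2}\int\phi_s(y)M_\rho(ds)$ for all $y>0$.*

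*Proof.* Put $\zeta=w-1/2$. Call a function of $\zeta$ *representable* if, on the rays $\arg\zeta=\pm\pi/4$, it equals $\int_{\mathbb R}e^{s\zeta^2/2}M(ds)$ for a finite positive measure $M$. Negative values of $s$ are allowed.

Products of representable functions are representable. Along (18),
$$
e^{-\lambda\tau-\eta\sigma}=e^{-\rho^2(\tau+2\sigma)/8}\,e^{\rho^2\tau\zeta^2/2}\,e^{-\rho^2\sigma\zeta/2},
$$
and the last factor is completely monotone in $\zeta^2$. So every member of $\mathcal M$ is representable. We next show that $e^{\mu^2\psi/2}$ is representable. This covers each coordinate, since rescaling by $a_j$ only replaces $\rho$ by $a_j\rho$.

*The pole of $\psi$.* By (8),
$$
\frac{c+2\lambda}w=\frac1{pw}+\frac{\rho^2}2\,\bar c(w\rho^2/2)+\rho^2(1-w).
$$
The right side has negative imaginary part when $\operatorname{Im}w>0$. On $(0,\infty)$ it has negative derivative, is positive at $w=1$, and tends to $-\infty$. So $G$ has exactly one pole in $\operatorname{Re}w>0$, and this pole is simple, real and greater than one. At the pole, $\theta-2\lambda=\theta+c>0$. Since $c=O(|w|)$, the product $(\theta-2\lambda)G$ is bounded at infinity. Therefore
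$$
\psi=\frac{C_0}{\zeta_0^2-\zeta^2}-\chi(\zeta),\qquad C_0>0,\quad\zeta_0>\tfrac12, \tag{19}
$$
where $\chi$ is analytic on $\operatorname{Re}\zeta\ge0$, is real on the real axis, and satisfies $\chi(\zeta)=p\rho\zeta+O(1)$.

*The sign on the imaginary axis.* Let $\zeta=i\xi$ with $\xi>0$. Then $2\lambda=\rho^2(1/4+\xi^2)$ is real. By (8) and (9), $\operatorname{Re}c\ge1/p$ and $0\le\operatorname{Im}c\le\kappa\operatorname{Im}\eta\le p\rho^2\xi$. Thus $|G|\le(1/p+2\lambda)^{-1}$, which implies
$$
p-|G|\ge2p\lambda|G|,\qquad \rho|G|\le\frac{\rho}{1+\rho^2/4}\le1 .
$$
Consequently,
$$
\operatorname{Im}\psi=\rho\xi(\operatorname{Re}G-p)+(2\lambda-\rho/2)|G|^2\operatorname{Im}c\le2p\lambda\rho\xi|G|\,(\rho|G|-1)\le0 .
$$

*Representability.* The harmonic function $\operatorname{Im}\chi$ is bounded below in the first quadrant and nonnegative on its boundary. It is therefore nonnegative inside. So $u\mapsto\chi(\sqrt u)-\chi(0)$ is analytic off $(-\infty,0]$, is real on $(0,\infty)$, vanishes at $0+$, and has nonnegative imaginary part in the upper half-plane. Such a function is nondecreasing on $(0,\infty)$ and is a complete Bernstein function (Schilling, Song and Vondraček 2012, Theorem 6.2).

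Hence $e^{-\mu^2\chi/2}$ is completely monotone in $\zeta^2$ and finite at zero, so it is representable with $s\le0$. The first term of (19) is representable by an exponential density on $s>0$. By the power series, so is the exponential of any positive multiple of it, now with $s\ge 0$. Thus $X\Psi$ is representable, by a measure $M$ say.

*Inversion.* Fourier inversion gives
$$
e^{y/2}\nu_\rho(y)=\frac1{2\pi i}\int_{i\mathbb R}e^{-\zeta y}\,X\Psi\,d\zeta .
$$
On $\pi/4\le|\arg\zeta|\le\pi/2$, the integrand is analytic and bounded by a constant times $\exp\{-y\operatorname{Re}\zeta+\varepsilon\rho^2\operatorname{Re}(\zeta^2)/2\}$. For $y>0$ we may therefore move the contour to the rays $\arg\zeta=\pm\pi/4$ and apply Fubini's theorem.

Along these rays, $(2\pi i)^{-1}\int e^{-\zeta y+s\zeta^2/2}d\zeta$ equals $\phi_s(y)$ if $s>0$, by moving the contour back. It equals zero if $s\le0$, by closing the contour to the right. Take $M_\rho$ to be the restriction of $M$ to $(0,\infty)$. ∎

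Define
$$
A(y)=\frac{z\,1\{y>z^2/2\}}{2\pi y\sqrt{2y-z^2}},\qquad\Lambda(\ell)=\int_\ell^\infty e^{\ell-y}A(y)\,dy,
$$
so that $\Lambda-\Lambda'=A$.

**Lemma 4.** *If $z\ge1.64$, then $\int A(y)(-\partial_y)^m\nu_\rho(y)\,dy\ge0$ for $m=1,2,3$.*

*Proof.* The derivatives of $\phi_s(y)$ are bounded uniformly in $s$ on $y\ge z^2/2$. By Lemma 3 we may therefore replace $\nu_\rho$ by $e^{-y/2}\phi_s(y)$. Applying $(-\partial_y)^m$ to this function gives a positive constant times $\mathrm{He}_m(\xi)\phi_1(\xi)$, where
$$
\xi=(y+s/2)/\sqrt s\ge\sqrt{2y}\ge z .
$$
The polynomials $\mathrm{He}_1=\xi$ and $\mathrm{He}_2=\xi^2-1$ are positive in this range.

For $\mathrm{He}_3=\xi^3-3\xi$, put $r=z^2/(2\sqrt s)$. The value of $\xi$ at $y=z^2/2$ is $\xi_0=r+z^2/(4r)$. If $\xi_0\ge\sqrt3$, the integrand is nonnegative.

Otherwise $r>1/2$, and the integral is a positive multiple of $E\,\mathrm{He}_3(\xi_0+U)$, where $U$ has density proportional to $u^{-1/2}(r+u)^{-1}\phi_1(\xi_0+u)$ on $u>0$. Integration by parts gives
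$$
\tfrac12=E\Big[\frac U{r+U}+U(\xi_0+U)\Big]\le4EU+EU^2 .
$$
Since $\mathrm{He}_3(\xi_0+u)\ge\mathrm{He}_3(1.64+u)\ge-0.51+5u+4u^2$, the expectation is at least $-0.51+5/8>0$. ∎

We now connect these integrals to $K$. The substitutions $y=z^2/(2\cos^2t)$ and $t=2\rho u-\rho^2$ give, respectively,
$$
\Lambda(0)=\frac1\pi\int_0^{\pi/2}e^{-z^2/(2\cos^2t)}dt=\bar\Phi(z),
$$
which is Craig's (1991) formula, and
$$
u\int_0^\infty A(\rho u-\rho^2/2)\,d\rho=1\{u>z\}\,\frac{uz}\pi\int_{z^2}^{u^2}\frac{dt}{t\sqrt{(t-z^2)(u^2-t)}}=1\{u>z\}.
$$
Let $\tilde\varphi(u)=\int_0^\infty\Lambda(\rho u-\rho^2/2)d\rho$. This function is locally absolutely continuous, and
$$
\tilde\varphi'-u\tilde\varphi=\int_0^\infty(\rho-u)\Lambda'\,d\rho-u\int_0^\infty A\,d\rho=\bar\Phi(z)-1\{u>z\}.
$$
It vanishes at $-\infty$, so $\tilde\varphi=\varphi$. Rescaling $\rho$ gives
$$
K(x,v)=\int_0^\infty\Lambda(\rho x-\rho^2v/2)\,d\rho. \tag{20}
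$$

In proving Lemma 2 we may take $a=1$, because rescaling preserves the form of each statement. For part (a), differentiating (12) gives, in the sense of distributions,
$$
(-\partial_v-\tfrac12\partial_x^2)K=\tfrac12v^{-3/2}(\varphi+u\varphi'-\varphi'')=\tfrac12v^{-3/2}\delta_z(u)\ge0,\qquad u=x/\sqrt v,
$$
where $\delta_z$ is the Dirac mass at $z$. The quantity $[\lambda FX]$ is the integral of $f_{FX}\ge0$ against this measure, so it is nonnegative.

For part (b), let $F=\theta^i\eta^j$. By (18), (20), Fubini's theorem and $\Lambda-\Lambda'=A$,
$$
[\lambda FX]=2^{-j-1}\int_0^\infty\rho^{i+2j+2}\int A(y)(-\partial_y)^{i+j+1}\nu_\rho(y)\,dy\,d\rho .
$$
This is nonnegative by Lemma 4. Applying it with $X\int_0^Re^{-\lambda\tau}d\tau$ in place of $X$ gives $[FX]\ge[FXe^{-R\lambda}]$. The right side is at most $R^{-1/2}\|\varphi\|_\infty\|f_{FX}\|_1$ in absolute value. Letting $R\to\infty$ completes the proof of Lemma 2, and hence of (6).

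**Step 5: sharpness.** Take $k=a_1=1$ and let $\mu_1\to\infty$. Then $S/\mu_1\to W_1(1)-W_1(\pi_0)$ and $V/\mu_1^2\to p$, so $S/\sqrt V\Rightarrow N(0,1)$.

For fixed large $\mu_1$, append $M$ coordinates with $\mu_j=0$ and $a_j=(p\mu_1^2/L-1)/M$. This makes $\Delta_\infty=0$. The added coordinates contribute a mean-zero term of variance $O(1/M)$ to $S$, and a nonnegative term of mean $O(1/M)$ to $V$. Letting $M$ grow sufficiently fast with $\mu_1$ proves the claim. ∎

PROOF OF PROPOSITION 3. (ii) Pass to a subsequence with $b_T\to b$. By Proposition 1, A3 and Fatou's lemma, $\liminf n\Delta_T\ge\Delta_\infty$. The portmanteau theorem then gives
$$
\limsup_TP\big(n\bar d-n\Delta_T>z_\alpha\sqrt n\,\hat\omega\big)\le P\big(S\ge z_\alpha\sqrt V\big).
$$
Since $z_\alpha>1.64$, letting $z\uparrow z_\alpha$ in (6) bounds the right side by $\alpha$.

(iii) Pass to a subsequence with $b_T/\|b_T\|\to(0^\top,b_2^\top)^\top$, where $b_2\ne0$. Apply the argument for Proposition 1 to $g_t/\|b_T\|$. Then (7) gives
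$$
n\bar d/\|b_T\|^2\to_p p\,b_2^\top(Q_{22}-Q_{21}Q_{11}^{-1}Q_{12})b_2>0 .
$$
Also $n\hat\omega^2\le2h\sum d_t^2=o_p(\|b_T\|^4)$. The test therefore rejects with probability tending to one.

(i) If $\|b_T\|\to\infty$ along a subsequence, the last display and A3 give $n\Delta_T\to\infty$, contradicting $\Delta_T\le0$. So $b_T$ is bounded, and (ii) applies. ∎
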